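\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\Prob{\mathbb P}
\def\eps{\varepsilon}
\def\Q{Q_D^{(\alpha)}}
\def\KK{\mathcal K}
\def\MM{\mathcal M}
\def\NN{\mathcal N}
\def\UU{\mathcal U}
\def\RR{\mathcal R}
\def\nv{\mathbf n}

\title{\Large\bf Asymptotic expansions of the spectral heat content\\ for $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We expand, as $t\downarrow0$, the spectral heat content $\Q(t)$ of an isotropic $\alpha$-stable process in a bounded open set $D\subset\R^d$, $d\ge2$. For Lipschitz $D$ and every $\alpha\in(0,2)$, the expansion is carried up to and including the surface area term. For $C^{1,1}$ sets we prove Acu\~na Valverde's conjecture with its $O(t)$ remainder and compute the coefficient of $t$. When $\alpha>1$ we also compute the next term, a multiple of the integrated mean curvature. For smooth sets and every $\alpha\in(0,2)$, we prove that there is a complete expansion in the powers $t^{j+k/\alpha}$, with logarithmic factors only when $\alpha$ is rational.
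\end{abstract}

\section{Introduction}

Suppose that an open set $D$ starts at temperature one while its complement is held at temperature zero. The heat left in $D$ at time $t$ is called the spectral heat content. For Brownian motion in a smooth set, its small time expansion begins with the volume, the surface area and the integrated mean curvature \cite{BL94}, and it continues to all orders \cite{BG94,Savo}. Much less is known for the spectral heat content $\Q(t)$ of an isotropic $\alpha$-stable process.

Acu\~na Valverde \cite{Val17} conjectured that bounded $C^{1,1}$ open sets satisfy
\begin{equation}\label{conj}
|D|-\Q(t)=\begin{cases}
c_1|\partial D|\,t^{1/\alpha}+O(t),&\alpha\in(1,2),\\
c_2|\partial D|\,t\ln(1/t)+O(t),&\alpha=1,\\
c_3\mathrm{Per}_\alpha(D)\,t+o(t),&\alpha\in(0,1).
\end{cases}
\end{equation}
Here $\mathrm{Per}_\alpha(D)=\int_D\int_{D^c}\nu(x-y)\,dy\,dx$, and $\nu(z)=A_{d,\alpha}|z|^{-d-\alpha}$ is the L\'evy density. The last line was proved by Grzywny, Park and Song \cite{GPS19}. For an interval and $\alpha\ge1$, the leading term is due to \cite{Val16} and the term of order $t$ to Park \cite{P20}.

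The work closest to ours is that of Park and Song \cite{PS22}. They found $c_1$ and $c_2$ for $d\ge2$, with remainders $o(t^{1/\alpha})$ and $o(t\ln(1/t))$ in place of $O(t)$, and they predicted a three-term expansion. Later papers treat other processes \cite{KP,LP,Sar}, Carnot groups \cite{GLPS} and fractal sets \cite{PX}. To our knowledge, none of them goes beyond the leading term of $|D|-\Q(t)$. Sarkar \cite{Sar} proves the sharp lower bound for sets of finite perimeter, and lists the corresponding limit for $C^{1,\kappa}$ sets, $\kappa<1$, as an open question.

We prove three theorems, one for each of three classes of sets. In all of them $D\subset\R^d$ is bounded and open, $d\ge2$, and $t\downarrow0$. Put
\[
\big(B_\alpha,\ f_\alpha(t)\big)=\begin{cases}
\Big(\dfrac1{\Gamma(1+1/\alpha)\sin(\pi/\alpha)},\ t^{1/\alpha}\Big),&1/\alpha\notin\N,\\[3mm]
\Big(\dfrac{(-1)^{1+1/\alpha}}{\pi\,\Gamma(1+1/\alpha)},\ t^{1/\alpha}\ln(1/t)\Big),&1/\alpha\in\N.
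\end{cases}
\]

\begin{theorem}\label{thm:lip}
If $D$ is Lipschitz and $\alpha\in(0,2)$, then
\[
|D|-\Q(t)=\sum_{1\le j<1/\alpha}a_j(D)\,t^j+B_\alpha|\partial D|\,f_\alpha(t)+o(f_\alpha(t)).
\]
The coefficients $a_j(D)$ are given by \eqref{aj}. In particular, $a_1(D)=\mathrm{Per}_\alpha(D)$ when $\alpha<1$.
\end{theorem}

For $\alpha\ge1$ the sum is empty, and the theorem extends the limits of \cite{PS22} to Lipschitz sets. For $\alpha<1$ it shows that the surface area is still present, behind finitely many nonlocal terms. Expansions of this form for the heat content without killing were obtained by Grzywny and Lenczewska \cite{GL}.

When $\alpha\ge1$ the fractional perimeter is infinite, and its finite part takes its place. Let $\omega_{d-1}$ be the volume of the unit ball of $\R^{d-1}$, and set
\begin{equation}\label{fp}
\mathcal P_\alpha(D)=\lim_{r\downarrow0}\Big[\int_D\int_{D^c}1_{\{|x-y|>r\}}\,\nu(x-y)\,dy\,dx-A_{d,\alpha}\,\omega_{d-1}|\partial D|\,\ell_\alpha(r)\Big],
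\end{equation}
where $\ell_\alpha(r)=r^{1-\alpha}/(\alpha-1)$ for $\alpha>1$ and $\ell_1(r)=\ln(1/r)$. We write $H$ for the sum of the principal curvatures, with the sign that makes it positive for a ball, and $\gamma_E$ for Euler's constant.

\begin{theorem}\label{thm:c11}
If $D$ is $C^{1,1}$ and $\alpha\in[1,2)$, then the limit \eqref{fp} exists and is finite.

{\rm(i)} For $\alpha\in(1,2)$ we have $\mathcal P_\alpha(D)<0$ and
\[
\Q(t)=|D|-B_\alpha|\partial D|\,t^{1/\alpha}-\mathcal P_\alpha(D)\,t
+\frac{\int_{\partial D}H\,dS}{2\,\Gamma(1+2/\alpha)\sin^2(\pi/\alpha)}\,t^{2/\alpha}+o(t^{2/\alpha}).
\]

{\rm(ii)} With $\beta_d=\frac12\big(\frac{\Gamma'}{\Gamma}(\frac{d+1}2)+\gamma_E\big)$, we have
\[
Q_D^{(1)}(t)=|D|-\frac{|\partial D|}\pi\,t\ln(1/t)-\Big(\mathcal P_1(D)+\frac{1-\beta_d}\pi|\partial D|\Big)t+O\big(t^2\ln^2(1/t)\big).
\]
\end{theorem}

Thus \eqref{conj} holds as stated, and for $\alpha>1$ its remainder is of exact order $t$ for every $D$. The theorem also supplies the three-term expansion predicted in \cite{PS22}. At $\alpha=2$ the surface and curvature coefficients in (i) become $2/\sqrt\pi$ and $1/2$, the Brownian values of \cite{BL94}.

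\begin{theorem}\label{thm:smooth}
Let $D$ be $C^\infty$ and $\alpha\in(0,2)$. There are polynomials $P_\gamma$, indexed by the set $E_\alpha=\{j+k/\alpha:j,k\in\N_0\}$, such that for every $N$,
\[
\Q(t)=\sum_{\gamma\in E_\alpha,\ \gamma\le N}t^\gamma P_\gamma(\ln t)+O(t^N).
\]
If $\alpha$ is irrational, every $P_\gamma$ is a constant.
\end{theorem}

The proofs of the first two theorems start from the fact that $|D|-\Q(t)$ is the mean volume lost when $D$ is eroded by the range of the process. First order asymptotics of erosion volumes are known in stochastic geometry; see Kiderlen and Rataj \cite{KR}. We need more, because large jumps rule out taking expectations in a Taylor expansion. The main estimate, Lemma \ref{lem:F}(a), compares the range with its two endpoints after averaging over rotations. The curvature coefficient then comes from the mean area of the convex hull of a planar stable process, which was computed by Molchanov and Wespi \cite{MW}.

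For Theorem \ref{thm:smooth} we build boundary layers for the resolvent from the Wiener--Hopf factorization on a half-line. Such factorizations were used by Gimperlein, Goffeng and Louca \cite{GGL} to obtain complete expansions for a different nonlocal boundary problem. In our case the symbol $1+|\xi|^\alpha$ is singular at the origin. The layers therefore have power tails, and they interact with the interior at every order.

We do not compute the coefficients of Theorem \ref{thm:smooth} beyond those given by the first two theorems. Nor do we determine the degrees of the $P_\gamma$ for rational $\alpha$.

Section \ref{s:pre} collects notation and one-dimensional facts. Sections \ref{s:lip}, \ref{s:c11} and \ref{s:smooth} prove the three theorems in turn. Positive constants $c,C$ may depend on $D$, $d$ and $\alpha$ and may vary between occurrences. We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.

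\section{Preliminaries}\label{s:pre}

Let $X$ be the L\'evy process in $\R^d$ with $\E e^{i\xi\cdot X_t}=e^{-t|\xi|^\alpha}$. Its L\'evy density $\nu$ has the constant
\[
A_{d,\alpha}=\frac{\alpha2^{\alpha-1}\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}\Gamma(1-\frac\alpha2)}.
\]
Let $Y$ be the first coordinate of $X$ and $\overline Y_t=\sup_{s\le t}Y_s$. If $\tau_D$ is the first exit time from $D$, then
\[
\Q(t)=\int_D\Prob_x(\tau_D>t)\,dx .
\]
We denote by $\nv$ the outer unit normal of $D$, by $dS$ the surface measure, and by $\delta$ the signed distance to $\partial D$, positive in $D$.

Let $\KK$ be the space of compact subsets of $\R^d$ containing $0$, with the Hausdorff metric $d_H$. For $K\in\KK$ put
\[
\|K\|=\max_{k\in K}|k|,\qquad h_K(e)=\max_{k\in K}k\cdot e,\qquad \Phi(K)=|\{x\in D:x+K\not\subset D\}|.
\]
Let $K_t$ be the closure of $\{X_s:0\le s\le t\}$. Under $\Prob=\Prob_0$ it has the law of $t^{1/\alpha}K_1$, and $h_{K_t}(e)$ has the law of $\overline Y_t$ when $|e|=1$. L\'evy's maximal inequality gives
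\begin{equation}\label{tail}
\Prob(\|K_t\|\ge r)\le Ctr^{-\alpha}.
\end{equation}
By quasi-left continuity, the exit times from the sets $\{\delta>1/i\}$ increase to $\tau_D$ almost surely. Hence $\{\tau_D>t\}=\{K_t\subset D\}$ $\Prob_x$-a.s.\ for $x\in D$, and
\begin{equation}\label{erosion}
|D|-\Q(t)=\E\,\Phi(K_t).
\end{equation}

We use the following standard form of Laplace inversion.

\begin{lemma}\label{lem:laplace}
Let $f$ be bounded and continuous on $(0,\infty)$. Suppose that $q(\lambda)=\lambda\int_0^\infty e^{-\lambda t}f(t)\,dt$ extends to a bounded analytic function on $|\arg\lambda|\le2\pi/3$. Suppose also that, in this sector, as $|\lambda|\to\infty$,
\[
q(\lambda)=\sum c_{\gamma,l}\,\lambda^{-\gamma}\ln^l\lambda+O(|\lambda|^{-N}\ln^p|\lambda|),
\]
where the sum is finite. Then, as $t\downarrow0$,
\[
f(t)=\sum c_{\gamma,l}\,(-\partial_\gamma)^l\frac{t^\gamma}{\Gamma(1+\gamma)}+O(t^N\ln^p(1/t)).
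\]
\end{lemma}

\begin{proof}
We have $f(t)=\frac1{2\pi i}\int e^{\lambda t}q(\lambda)\lambda^{-1}d\lambda$. The contour consists of the rays $\arg\lambda=\pm2\pi/3$, $|\lambda|\ge1/t$, joined by an arc of radius $1/t$. Apply Hankel's formula to each term, and substitute $\lambda=w/t$ in the remainder.
\end{proof}

The formula of Baxter and Donsker \cite{BD57} (see also \cite{KMR}) states that, for $\lambda,\xi>0$,
\begin{equation}\label{BD}
\lambda\int_0^\infty e^{-\lambda t}\,\E e^{-\xi\overline Y_t}\,dt=e^{-I(\xi\lambda^{-1/\alpha})},\qquad
I(\xi)=\frac1\pi\int_0^\infty\frac{\xi\ln(1+\zeta^\alpha)}{\xi^2+\zeta^2}\,d\zeta .
\end{equation}
For $0<c<\min(\alpha,1)$ and $\operatorname{Re}z=c$, we have
\[
\int_0^\infty\ln(1+\zeta^\alpha)\,\zeta^{-z-1}d\zeta=\frac\pi{z\sin(\pi z/\alpha)},\qquad
\frac1\pi\int_0^\infty\frac{\xi\,\zeta^z}{\xi^2+\zeta^2}\,d\zeta=\frac{\xi^z}{2\cos(\pi z/2)}.
\]
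Mellin inversion therefore gives
\begin{equation}\label{MB}
I(\xi)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{\pi\,\xi^z\,dz}{2z\sin(\pi z/\alpha)\cos(\pi z/2)}.
\end{equation}
This extends $I$ analytically to $|\arg\xi|<\pi/2+\pi/\alpha$, and it shows that
\begin{equation}\label{WH}
I(i\tau)+I(-i\tau)=\ln(1+|\tau|^\alpha),\qquad\tau\in\R.
\end{equation}
Moving the contour gives two further facts, uniformly in closed subsectors. As $\xi\to\infty$, $I(\xi)=\frac\alpha2\ln\xi+o(1)$. As $\xi\to0$, $I$ has a complete expansion whose terms are minus the residues at the poles $z\in\alpha\N\cup(2\N-1)$. A pole gives a multiple of $\xi^z$, and also a multiple of $\xi^z\ln\xi$ if it belongs to both sets.

\begin{lemma}\label{lem:model}
Let $m(t)=\E[1-e^{-\overline Y_t}]$. There are constants $m_j$ such that
\[
m(t)=\sum_{1\le j<1/\alpha}m_jt^j+B_\alpha f_\alpha(t)+o(f_\alpha(t)).
\]
If $\alpha>1$, then $\E\overline Y_t=B_\alpha t^{1/\alpha}$. If $\alpha=1$, then
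\[
m(t)=\frac t\pi\big(\ln(1/t)+2-\gamma_E\big)+O(t^2\ln^2(1/t)).
\]
\end{lemma}

\begin{proof}
By \eqref{BD}, Lemma \ref{lem:laplace} applies to $m$ with $q=1-e^{-I(\xi)}$ and $\xi=\lambda^{-1/\alpha}$. The poles of the integrand in \eqref{MB} lying in $(0,1)$ contribute integer powers of $1/\lambda$. The pole $z=1$ contributes to $I$ the term
\[
\frac\xi{\sin(\pi/\alpha)}\quad\text{if }1/\alpha\notin\N,\qquad
\frac{(-1)^{1+1/\alpha}\alpha}\pi\,\xi\Big(\ln\frac1\xi+1\Big)\quad\text{if }1/\alpha\in\N.
\]
This proves the first assertion. The second follows from it by scaling and monotone convergence. For $\alpha=1$ we have $q=(\ln\lambda+1)/(\pi\lambda)+O(|\lambda|^{-2}\ln^2|\lambda|)$, and $\Gamma'(2)=1-\gamma_E$.
\end{proof}

\section{The case of Lipschitz open sets}\label{s:lip}

In this section $D$ is Lipschitz, and $N$ is the largest integer smaller than $1/\alpha$. We begin with two deterministic properties of $\Phi$. The second is of the kind studied in \cite{KR}.

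\begin{lemma}\label{lem:Phi}
The function $\Phi$ is bounded and Lipschitz on $\KK$, and for each $K\in\KK$,
\[
\lim_{\eps\downarrow0}\eps^{-1}\Phi(\eps K)=\int_{\partial D}h_K(\nv)\,dS.
\]
\end{lemma}

\begin{proof}
Clearly $0\le\Phi\le|D|$. A finite atlas of $\partial D$ provides $r_0,c_0>0$ and finitely many unit vectors $e_i$ with the following property. If $\eta$ is small and $0<\delta(y)\le\eta$, then for some $i$ we have $y+se_i\notin D$ for all $s\in[c_0\eta,r_0]$.

Let $\eta=d_H(K,K')$ be small, and let $E=\{x:x+K'\subset D,\ x+K\not\subset D\}\subset D$. If $x\in E$, some point of $x+K'$ lies within $\eta$ of $\partial D$. So $E$ is the union of the sets
\[
E_i=\{x\in E:x+se_i+K'\not\subset D\text{ for all }s\in[c_0\eta,r_0]\}.
\]
Any segment of length $r_0$ parallel to $e_i$ meets $E_i$ in a set of diameter at most $c_0\eta$. Hence $|E|\le C\eta$ by Fubini's theorem. By symmetry, $|\Phi(K)-\Phi(K')|\le C\eta$.

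For the limit, use a partition of unity near $\partial D$. In a chart where $D=\{x_d>\varphi(x')\}$, the points counted by $\Phi(\eps K)$ are those with
\[
0<x_d-\varphi(x')\le\max_{k\in K}\big(\varphi(x'+\eps k')-\varphi(x')-\eps k_d\big).
\]
The right side divided by $\eps$ is bounded. It converges to $(1+|\nabla\varphi|^2)^{1/2}h_K(\nv)$ wherever $\varphi$ is differentiable. Dominated convergence completes the proof.
\end{proof}

When $\alpha<1$, the process is the sum of its jumps. Consider countable configurations $\zeta$ of points $p=(s,z)\in(0,1]\times\R^d$ with $V(\zeta)=\sum|z|<\infty$. Let $K(\zeta)$ be the closure of the range of the path $u\mapsto\sum_{s\le u}z$, $0\le u\le1$. Let $\Pi_t$ be a Poisson process with intensity $t\varrho$, where $\varrho=ds\,\nu(z)dz$. Then $K(\Pi_t)$ has the law of $K_t$. Since $V(\Pi_t)$ is an $\alpha$-stable subordinator in $t$, we have $\Prob(V(\Pi_t)>r)\le Ctr^{-\alpha}$.

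Given $\Psi:\KK\to\R$, put $\psi(\zeta)=\Psi(K(\zeta))$, $\Delta_p\psi(\zeta)=\psi(\zeta\cup\{p\})-\psi(\zeta)$ and
\[
G_j(t)=\int\E\big[\Delta_{p_1}\cdots\Delta_{p_j}\psi(\Pi_t)\big]\,\varrho(dp_1)\cdots\varrho(dp_j).
\]
In particular, $G_0(t)=\E\Psi(K_t)$.

\begin{lemma}\label{lem:poisson}
Let $\alpha<1$, and let $\Psi$ be bounded and Lipschitz. Then $G_0,\dots,G_N$ are bounded, $G_N$ is continuous at $0$, and
\[
G_j(t)=G_j(0)+\int_0^tG_{j+1}(u)\,du,\qquad0\le j<N.
\]
\end{lemma}

\begin{proof}
Adding $p=(s,z)$ moves $K(\zeta)$ by at most $|z|$, and the operators $\Delta_p$ commute. Hence
\[
|\Delta_{p_1}\cdots\Delta_{p_j}\psi|\le C\min(1,|z_1|,\dots,|z_j|).
\]
This bound is $\varrho^j$-integrable for $1\le j\le N$, because $\varrho^j(\min|z_i|>r)=Cr^{-j\alpha}$ and $j\alpha<1$.

If $\varrho$ is restricted to $\{|z|>\eta\}$, it is finite, and the stated identity follows by differentiating the Poisson series in $t$ (see \cite[Chapter 19]{LaP}). Now let $\eta\downarrow0$ and use dominated convergence.

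Finally, $G_N(t)-G_N(0)$ is the integral with respect to $\Prob\otimes\varrho^N$ of
\[
Z=\Delta_{p_1}\cdots\Delta_{p_N}\psi(\Pi_t)-\Delta_{p_1}\cdots\Delta_{p_N}\psi(\emptyset),
\]
and
\begin{equation}\label{Z}
|Z|\le C\min\big(1,V(\Pi_t),|z_1|,\dots,|z_N|\big).
\end{equation}
This gives continuity at $0$.
\end{proof}

\begin{proposition}\label{prop:small}
Let $\alpha\in(0,2)$. Suppose that $\Psi$ is bounded and Lipschitz on $\KK$, and that $\Psi(\eps K)=o(\eps)$ for every $K$. Then $\E\Psi(K_t)$ is the sum of a polynomial in $t$ of degree at most $N$, vanishing at $0$, and a term $o(f_\alpha(t))$.
\end{proposition}

\begin{proof}
The functions $K\mapsto\eps^{-1}\Psi(\eps K)$ are equi-Lipschitz on the compact set $\{\|K\|\le1\}$, so they tend to zero uniformly there. Hence there is a function $A(r)\ge c$, with $A(r)\to\infty$ as $r\downarrow0$, such that
\begin{equation}\label{A}
|\Psi(K)|>r\quad\Longrightarrow\quad\|K\|>A(r)\,r.
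\end{equation}

Next, if $\eta\ge0$ is bounded and $\eta(0+)=0$, then
\begin{equation}\label{int}
\int_0^Cr^{-N\alpha}\min\big(1,t\,\eta(r)r^{-\alpha}\big)\,dr=o\big(t^{-N}f_\alpha(t)\big).
\end{equation}
When $(N+1)\alpha>1$, this follows by substituting $r=t^{1/\alpha}v$ and using dominated convergence. When $(N+1)\alpha=1$, the integral is at most $Ct+t\int_{t^{1/\alpha}}^C\eta(r)\,dr/r=o(t\ln(1/t))$.

If $\alpha\ge1$, then $N=0$, and \eqref{tail}, \eqref{A} and \eqref{int} give $\E|\Psi(K_t)|=o(f_\alpha(t))$.

Let $\alpha<1$, and suppose that $|Z|>r$. By \eqref{Z}, each of the $N+1$ numbers $V(\Pi_t),|z_1|,\dots,|z_N|$ exceeds $cr$. Also, one of the $2^{N+1}$ values of $\Psi$ that make up $Z$ exceeds $r'=2^{-N-1}r$ in modulus. By \eqref{A}, one of these $N+1$ numbers exceeds $A(r')r'/(N+1)$. Therefore
\[
(\Prob\otimes\varrho^N)(|Z|>r)\le Cr^{-N\alpha}\min\big(1,t\,A(r')^{-\alpha}r^{-\alpha}\big).
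\]
By \eqref{int}, $G_N(t)-G_N(0)=o(t^{-N}f_\alpha(t))$. Integrate $N$ times, using Lemma \ref{lem:poisson}, and note that $G_0(0)=\Psi(\{0\})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Put $\Phi_0(K)=\int_{\partial D}(1-e^{-h_K(\nv)})\,dS$, so that $\E\Phi_0(K_t)=|\partial D|\,m(t)$. By Lemma \ref{lem:Phi}, Proposition \ref{prop:small} applies to $\Phi-\Phi_0$. Together with \eqref{erosion} and Lemma \ref{lem:model}, this proves the expansion.

Since $f_\alpha(t)=o(t^N)$, Lemma \ref{lem:poisson} with $\Psi=\Phi$ identifies $a_j(D)$ as $G_j(0)/j!$. Ordering the jump times, we get
\begin{equation}\label{aj}
a_j(D)=\frac1{j!}\int\sum_{S\subset\{1,\dots,j\}}(-1)^{j-\#S}\,\Phi\Big(\Big\{\sum_{i\in S,\,i\le l}z_i:0\le l\le j\Big\}\Big)\prod_{i=1}^j\nu(z_i)\,dz_i .
\end{equation}
In particular, $a_1(D)=\int\Phi(\{0,z\})\nu(z)\,dz=\mathrm{Per}_\alpha(D)$.
\end{proof}

\section{The case of $C^{1,1}$ open sets}\label{s:c11}

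Now let $D$ be $C^{1,1}$ and $\alpha\in[1,2)$. Put $g(s)=s$ if $\alpha>1$, and $g(s)=1-e^{-s}$ if $\alpha=1$. With $d\Theta$ the Haar probability measure on the orthogonal group, define
\[
F(K)=\int\Big[\Phi(\Theta K)-\int_{\partial D}g\big(h_{\Theta K}(\nv)\big)\,dS\Big]\,d\Theta .
\]
By \eqref{erosion} and isotropy,
\begin{equation}\label{split}
|D|-\Q(t)=|\partial D|\,\E g(\overline Y_t)+\E F(\{0,X_t\})+\E\big[F(K_t)-F(\{0,X_t\})\big].
\end{equation}
Let $\mathcal A(K)$ be the mean area of the projection of the convex hull of $K$ onto a uniformly random two-dimensional subspace.

\begin{lemma}\label{lem:F}
{\rm(a)} If $k\in K\in\KK$, $R=\|K\|$ and $\rho=d_H(K,\{0,k\})$, then
\[
|F(K)-F(\{0,k\})|\le C\rho\min(R,1).
\]
In particular, taking $k=0$, we have $|F(K)|\le CR\min(R,1)$.

{\rm(b)} If $\alpha>1$, then for every $K\in\KK$,
\[
\lim_{\eps\downarrow0}\eps^{-2}F(\eps K)=-\frac{\mathcal A(K)}{2\pi}\int_{\partial D}H\,dS.
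\]
\end{lemma}

\begin{proof}
For $y\in\partial D$, write $\nv=\nv(y)$, and let $v^T$ be the component of $v$ tangent to $\partial D$ at $y$. We use the following standard properties of $C^{1,1}$ sets, valid for some $r_0>0$. For $|v|<2r_0$,
\[
y+v\in D\iff v\cdot\nv+\varphi_y(v^T)<0,
\]
where $\varphi_y(0)=0$ and $|\nabla\varphi_y(w)|\le C|w|$. For almost every $y$,
\[
\varphi_y(w)=\frac12\sum_i\kappa_i(w\cdot e_i)^2+o(|w|^2),
\]
with bounded principal curvatures $\kappa_i$ and principal directions $e_i$. Finally, $(y,s)\mapsto y-s\nv$ is a bi-Lipschitz map from $\partial D\times(0,r_0)$ onto $\{0<\delta<r_0\}$, with Jacobian $J_y(s)=\prod_i(1-s\kappa_i)$.

Let $R<r_0$. Abbreviate $h_K=h_K(\nv)$, and put
\[
h^y_K=\max_{v\in K}\big(v\cdot\nv+\varphi_y(v^T)\big).
\]
For $0<s<r_0$, the set $y-s\nv+K$ fails to lie in $D$ exactly when $s\le h^y_K$. Hence
\[
F(K)=\int\!\!\int_{\partial D}F_y(\Theta K)\,dS(y)\,d\Theta,\qquad
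F_y(K)=\int_0^{h^y_K}J_y(s)\,ds-\int_0^{h_K}g'(s)\,ds .
\]

(a) For $R\ge r_0$ the claim follows from Lemma \ref{lem:Phi}. Let $R<r_0$ and $K'=\{0,k\}$. The differences $h^y_K-h^y_{K'}$ and $h_K-h_{K'}$ are $O(\rho)$, while $J_y$ and $g'$ are $1+O(R)$ on the intervals of integration. Thus
\[
F_y(K)-F_y(K')=E_y+O(\rho R),\qquad E_y=(h^y_K-h_K)-(h^y_{K'}-h_{K'}).
\]
The two ways of grouping the four terms give $|E_y|\le C\min(\rho,R^2)$. This is enough if $\rho\ge R/2$, so assume $\rho<R/2$. Then $|k|\ge R/2$.

Suppose that $|k\cdot\nv|>C_1(\rho+R^2)$, where $C_1$ is a large constant. Let $k_0=k$ if $k\cdot\nv>0$, and $k_0=0$ otherwise. The two maxima over $K'$ are attained at $k_0$, and the two maxima over $K$ are attained within distance $\rho$ of $k_0$. At such points $v$ we have $\varphi_y(v^T)=\varphi_y(k_0^T)+O(\rho R)$. Hence $E_y=O(\rho R)$.

Now replace $K,k$ by $\Theta K,\Theta k$. The rotations with $|\Theta k\cdot\nv|\le C_1(\rho+R^2)$ have measure at most $C(\rho+R^2)/R$. Their contribution is at most
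\[
C\min(\rho,R^2)\,\frac{\rho+R^2}R\le2C\rho R .
\]
Integration over $y$ proves (a).

(b) The quantities $\eps^{-2}F_y(\eps\Theta K)$ are uniformly bounded for small $\eps$. For each $y$ and almost every $\Theta$, the function $v\mapsto v\cdot\nv$ has a unique maximizer $v^*$ on $\Theta K$, since support functions are differentiable almost everywhere. Then, for almost every $y$,
\[
h^y_{\eps\Theta K}=\eps\,v^*\cdot\nv+\frac{\eps^2}2\sum_i\kappa_i(v^*\cdot e_i)^2+o(\eps^2).
\]
Since $\int_0^sJ_y=s-Hs^2/2+O(s^3)$, we obtain
\[
\eps^{-2}F_y(\eps\Theta K)\longrightarrow-\frac12\sum_i\kappa_i\big[(v^*\cdot\nv)^2-(v^*\cdot e_i)^2\big].
\]
The pair $(\Theta^{-1}\nv,\Theta^{-1}e_i)$ is a uniformly random orthonormal pair. Condition on the plane it spans, and let $p(\theta)$ be the support function of the projection of $K$ onto that plane. The bracket equals $p(\theta)^2-p'(\theta)^2$ at a uniformly distributed angle $\theta$. The convex hull of the projection has area $\frac12\int_0^{2\pi}(p^2-p'^2)\,d\theta$. So the bracket has mean $\mathcal A(K)/\pi$, and (b) follows by dominated convergence.
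\end{proof}

The range can be far from both of its endpoints only if the process makes two large moves. The next lemma makes this precise.

\begin{lemma}\label{lem:two}
Let $R=\|K_1\|$ and $\rho=d_H(K_1,\{0,X_1\})$. For $u,v\ge0$,
\[
\Prob(R>u,\ \rho>v)\le C\,(1+\max(u,v))^{-\alpha}(1+v)^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Since $\rho\le R$, we may assume $u\ge v$. Put $T=\inf\{s:|X_s|>v\}$. On $\{T<\infty\}$, the variable $R'=\sup_{s\le1}|X_{T+s}-X_T|$ is independent of the path up to time $T$ and has the law of $R$.

If $\rho>v$, there is $s\le1$ with $|X_s|>v$ and $|X_s-X_1|>v$. So $T\le1$ and $R'>v/2$. If also $R>u$, then $|X_T|>u/2$ or $R'>u/2$. The probability in question is therefore at most
\[
\Prob(R>u/2)\,\Prob(R>v/2)+\Prob(R\ge v)\,\Prob(R>u/2).
\]
Now apply \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c11}]
We treat the three terms of \eqref{split}. The first is given by Lemma \ref{lem:model}.

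For the second, let $p_1$ be the density of $X_1$. It is bounded, and its expansion at infinity \cite{Ko} gives $p_1(z)=\nu(z)+O(|z|^{-d-2\alpha})$. Hence
\[
|p_1(z)-\nu(z)|\le C|z|^{-d-\alpha}\min(1,|z|^{-\alpha}).
\]
The integral $P=\int F(\{0,z\})\nu(z)\,dz$ converges absolutely, by Lemma \ref{lem:F}(a) and the boundedness of $F$ when $\alpha=1$. By scaling,
\[
\E F(\{0,X_t\})=Pt+\int F(\{0,t^{1/\alpha}z\})\big(p_1(z)-\nu(z)\big)\,dz .
\]
If $\alpha>1$, then $|z|^2|p_1-\nu|$ is integrable. Since $\mathcal A(\{0,z\})=0$, Lemma \ref{lem:F} and dominated convergence show that the last integral is $o(t^{2/\alpha})$. If $\alpha=1$, the bound $|F(\{0,z\})|\le C\min(|z|^2,1)$ shows that it is $O(t^2\ln(1/t))$.

To identify $P$, note that
\[
P=\lim_{r\downarrow0}\Big[\int_D\int_{D^c}1_{\{|x-y|>r\}}\nu(x-y)\,dy\,dx-|\partial D|\int_{|z|>r}g(z_d^+)\,\nu(z)\,dz\Big],
\]
and that $\int_{S^{d-1}}\theta_d^+\,d\theta=\omega_{d-1}$. For $\alpha>1$ this says that $P=\mathcal P_\alpha(D)$. Moreover $P<0$, because
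\[
\Phi(\{0,z\})=|D\setminus(D-z)|\le\int_{\partial D}(z\cdot\nv)^+dS,
\]
with strict inequality for large $z$.

For $\alpha=1$ we use $A_{d,1}\omega_{d-1}=1/\pi$ and
\[
\int_r^\infty\frac{1-e^{-as}}{s^2}\,ds=a\Big(\ln\frac1{ar}+1-\gamma_E\Big)+o(1),\qquad
\int_{\theta_d>0}\theta_d\ln\frac1{\theta_d}\,d\theta=\beta_d\,\omega_{d-1}.
\]
The first formula is uniform in $a\in(0,1]$. The second follows by differentiating at $p=1$ the integral $\int(\theta_d^+)^pd\theta$, which is a constant multiple of $\Gamma(\frac{p+1}2)/\Gamma(\frac{p+d}2)$. So $\mathcal P_1(D)$ exists, and
\[
P=\mathcal P_1(D)-\frac{|\partial D|}\pi(1-\gamma_E+\beta_d).
\]

For the third term of \eqref{split}, let $R$ and $\rho$ be as in Lemma \ref{lem:two}. If $\alpha=1$, Lemmas \ref{lem:F}(a) and \ref{lem:two} bound this term by
\[
Ct^2\,\E\big[\rho\min(R,1/t)\big]=Ct^2\int_0^{1/t}\!\!\int_0^\infty\Prob(R>u,\rho>v)\,dv\,du=O\big(t^2\ln^2(1/t)\big).
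\]
Adding the three terms proves (ii).

If $\alpha>1$, Lemma \ref{lem:two} gives $\E[\rho R]<\infty$. By scaling, Lemma \ref{lem:F} and dominated convergence,
\[
\lim_{t\downarrow0}t^{-2/\alpha}\,\E\big[F(K_t)-F(\{0,X_t\})\big]=-\frac{\E\mathcal A(K_1)}{2\pi}\int_{\partial D}H\,dS .
\]
Every planar projection of $X$ has characteristic exponent $|\xi|^\alpha$. By \cite[Section 2]{MW}, for $\alpha>1$ the convex hull of such a planar process over the time interval $[0,1]$ has mean area
\[
\frac{\Gamma(1-1/\alpha)^2\,\Gamma(1/\alpha)^2}{\pi\,\Gamma(1+2/\alpha)}=\frac\pi{\Gamma(1+2/\alpha)\sin^2(\pi/\alpha)}.
\]
This is $\E\mathcal A(K_1)$, and (i) follows.
\end{proof}

\section{The case of smooth open sets}\label{s:smooth}

In this section $D$ is $C^\infty$ and $\alpha\in(0,2)$. Write $L=(-\Delta)^{\alpha/2}$, and let $-L_D$ be the $L^2(D)$ generator of the killed process. For $0<\eps\le1$ put
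\[
\RR_\eps(f)=\int_D(1+\eps^\alpha L_D)^{-1}f\,dx,\qquad\text{so that}\quad|\RR_\eps(f)|\le C\|f\|_{L^2(D)}.
\]
The form domain of $L_D$ is the closure of $C_c^\infty(D)$ in $H^{\alpha/2}(\R^d)$. It consists of the functions of that space supported in $\overline D$ \cite[Theorem 3.29]{McL}. Hence, for such a function $u$,
\begin{equation}\label{weak}
u+\eps^\alpha Lu=f\ \text{in }D,\quad f\in L^2(D)\qquad\Longrightarrow\qquad\RR_\eps(f)=\int_Du\,dx .
\end{equation}

Let $\Lambda=\N_0+\alpha\N_0$. By a \emph{monomial} we mean $\eps^\gamma\ln^l\eps$ with $\gamma\in\Lambda$ and $l\in\N_0$, where we require $l=0$ if $\alpha$ is irrational. The linear span $\MM$ of the monomials is an algebra. Our aim is to prove that $\RR_\eps(1)\in\MM+O(\eps^N)$ for every $N$.

A \emph{profile} is a distribution $U$ on $\R$ that is smooth outside a bounded set and has complete, termwise differentiable expansions
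\[
U(s)\sim\sum c^\pm_{\beta,l}\,|s|^\beta\ln^l|s|,\qquad s\to\pm\infty .
\]
The exponents $\beta$ must lie in $n-\Lambda$ for some integer $n$, with finitely many $l$ for each $\beta$. If $\alpha$ is irrational, we also require that there be no logarithms and no negative integer exponents. We write $\UU(n,b)$ for the profiles whose exponents lie in $n-\Lambda$ and are at most $b$. Derivatives and primitives of profiles are profiles.

Let $k$ be the convolution kernel of $(-d^2/ds^2)^{\alpha/2}$ on $\R$. It is a homogeneous distribution of degree $-1-\alpha$. Part (a) of the next lemma is the moment expansion of distribution theory; see \cite{EK}.

\begin{lemma}\label{lem:profile}
{\rm(a)} Let $U$ be a profile and $N\in\N$. There is $M$ such that, for $\chi\in C^M$ supported in a fixed bounded interval,
\[
\int U(s/\eps)\chi(s)\,ds=\sum\eps^{-\beta}\ln^l\eps\;T_{\beta,l}(\chi)+\sum_{0\le i<N}c_i\,\eps^{i+1}\chi^{(i)}(0)+O(\eps^N\|\chi\|_{C^M}).
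\]
The first sum is finite, $\beta$ runs over exponents of $U$, and the $T_{\beta,l}$ are distributions of order at most $M$. Only $l=0$ occurs if $\alpha$ is irrational.

{\rm(b)} Let $n,m\in\N_0$ and $U\in\UU(n,b)$, with $0\le b<\alpha+m$. If $V$ is a profile with exponents in $-1-\alpha-m-\Lambda$, then $U*V\in\UU(n,b)$. If $V=k^{(m)}$, then $U*V\in\UU(n-m,\,b-\alpha-m)$.
\end{lemma}

\begin{proof}
(a) Subtract from $U$ the Hadamard finite parts of the terms $s_\pm^\beta\ln^l|s|$ of its expansions with $\beta\ge-N-2$. Under dilation, each finite part becomes $\eps^{-\beta}$ times a polynomial in $\ln\eps$ with distributional coefficients. It is homogeneous if $l=0$ and $-\beta\notin\N$.

The rest, $U_*$, is the sum of a compactly supported distribution and a bounded function that is $O(|s|^{-N-2})$ at infinity. Its contribution is $\eps\int U_*(s)\chi(\eps s)\,ds$, to which we apply Taylor's formula for $\chi$ at $0$.

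(b) The convolution converges because $b<\alpha+m$, and it is smooth outside a bounded set. For $\sigma=\pm1$ write
\[
(U*V)(\sigma/\eps)=\eps^{-1}\int U\big((\sigma-s)/\eps\big)\,V(s/\eps)\,ds .
\]
Use a fixed partition of unity to separate a neighborhood of $0$, a neighborhood of $\sigma$, and the rest. Let $\beta$ and $\beta'$ denote exponents of $U$ and $V$.

On the last piece we insert the expansions of both factors, and we obtain the exponents $\beta+\beta'+1$. Near $0$ we expand $U$ in the $C^\infty$ topology and apply (a) to $V$. This gives the exponents $\beta+\beta'+1$ and $\beta-i$, $i\in\N_0$. The latter do not occur if $V=k^{(m)}$, by homogeneity. Near $\sigma$ we obtain in the same way $\beta+\beta'+1$ and $\beta'-i$. All these exponents lie in the asserted ranges. The argument also applies to $U^{(j)}*V$, so the expansions can be differentiated.

If $\alpha$ is irrational, no logarithms appear, and neither $\beta+\beta'+1$ nor $\beta'-i$ is an integer. The exponent $\beta-i$ is a negative integer only if $\beta\in\N_0$ and $i>\beta$. Its coefficient then contains the $i$-th derivative of a polynomial of degree $\beta$, and so it vanishes.
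\end{proof}

We can now solve the model problem on the half-line.

\begin{lemma}\label{lem:half}
Let $n\in\N_0$ and $0\le b<\alpha$, and let $F\in\UU(n,b)\cap L^2_{\rm loc}$ be supported in $[0,\infty)$. There is $U\in\UU(n,b)\cap H^{\alpha/2}_{\rm loc}(\R)$, supported in $[0,\infty)$, such that $U+k*U=F$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $\overline Y$ at an independent exponential time of mean one. By \eqref{BD}, its Laplace transform is $e^{-I}$. The properties of $I$ show that $\mu$ has the density
\[
\mu(s)=\frac1{2\pi i}\int e^{s\xi}e^{-I(\xi)}\,d\xi,\qquad s>0,
\]
where the contour consists of the rays $\arg\xi=\pm2\pi/3$. Expand $e^{-I}$ at $0$ and apply Hankel's formula. A term $\xi^\gamma\ln^l\xi$ contributes $\partial_\gamma^l\big(s^{-1-\gamma}/\Gamma(-\gamma)\big)$ as $s\to\infty$. Polynomial terms contribute nothing, and by \eqref{MB} all other terms have $\gamma\in\alpha+\Lambda$. Derivatives of $\mu$ are handled in the same way. So $\mu$ is a profile with exponents in $-1-\alpha-\Lambda$.

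Put $\check\mu(s)=\mu(-s)$ and
\[
G=\check\mu*F,\qquad U=\mu*(1_{(0,\infty)}G).
\]
By Lemma \ref{lem:profile}(b), $U\in\UU(n,b)$. We have $G\in L^2_{\rm loc}$, and $|\hat\mu(\tau)|^2=(1+|\tau|^\alpha)^{-1}$ by \eqref{WH}. Since $\mu$ is supported in $[0,\infty)$, it follows that $U\in H^{\alpha/2}_{\rm loc}$.

To check the equation, first let $F$ be any function in $L^2$. With $\hat f(\tau)=\int e^{-i\tau s}f(s)\,ds$, \eqref{WH} gives
\[
(1+|\tau|^\alpha)\,\hat U=\hat F-e^{I(-i\tau)}\,\widehat{1_{(-\infty,0)}G}.
\]
The factor $e^{I(-i\tau)}$ is analytic and polynomially bounded in the upper half-plane. By the Paley--Wiener theorem, the last term is the transform of a distribution supported in $(-\infty,0]$. So the equation holds on $(0,\infty)$.

For the given $F$, truncate and pass to the limit in $L^1(w)$, where $w(s)=(1+|s|)^{-1-\alpha}$. This is allowed because $F\in L^1(w)$, because $\mu*w+\check\mu*w\le Cw$, and because convolution with $k$ maps $L^1(w)$ continuously into distributions.
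\end{proof}

Fix $r>0$ so small that $\delta$ is smooth on $\NN=\{|\delta|<r\}$. The next lemma describes the action of $L$ on a boundary layer.

\begin{lemma}\label{lem:action}
Let $\phi\in C_c^\infty(\NN)$, $n\in\N_0$ and $0\le b\le n$. Let $U\in\UU(n,b)\cap H^{\alpha/2}_{\rm loc}$ be supported in $[0,\infty)$, and put $a=\min(\alpha-b,1)$. For any $N$ and $M$ we have, on $D$,
\begin{equation}\label{action}
\eps^{n+\alpha}L\big[\phi\,U(\delta/\eps)\big]=\sum_{0\le j<J}\eps^{n+j}\phi_j\,U_j(\delta/\eps)+\sum_ip_i(\eps)\,\psi_i+O(\eps^N).
\end{equation}
The sums are finite, the remainder is uniform on $D$, and:
\begin{itemize}
\item $\phi_j\in C_c^\infty(\NN)$, with $\phi_0=\phi$;
\item $U_j\in\UU(n+j,j-a)\cap H^{j-\alpha/2}_{\rm loc}$;
\item $\psi_i\in C^M(\overline D)$, and $p_i$ is a monomial with exponent at least $n+a$.
\end{itemize}
If $b<\alpha$, then $U_0=k*U$. If $U$ is smooth, so is $U_0$.
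\end{lemma}

\begin{proof}
\emph{Step 1: reduction to one dimension.} On compactly supported functions, $L$ is a classical pseudodifferential operator with symbol $|\xi|^\alpha$, up to an operator with smooth kernel. Also $|\nabla\delta|=1$ on $\NN$. The asymptotic expansion of such an operator on oscillating functions \cite{Hor} gives, for every $J$ and $|\tau|\ge1$,
\[
L(\phi e^{i\tau\delta})=e^{i\tau\delta}|\tau|^\alpha\sum_{j<J}(i\tau)^{-j}\phi_j+R_J(x,\tau).
\]
Here $\phi_j\in C_c^\infty(\NN)$, $\phi_0=\phi$, and the $x$-derivatives of $R_J$ of order $q$ are $O(|\tau|^{\alpha-J+q})$, locally uniformly in $x\in\R^d$. The same $\phi_j$ serve for both signs of $\tau$, because the symbol is even.

Let $v\in L^2(\R)$ have compact support in $[0,\infty)$. Let $w_j$ be the $j$-fold primitive of $w_0=k*v$ based at $-r$. We claim that
\begin{equation}\label{reduce}
L[\phi\,v(\delta)]=\sum_{j<J}\phi_j\,w_j(\delta)+\int\Omega_J(x,s)\,v(s)\,ds,
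\end{equation}
where $\Omega_J$ does not depend on $v$ and is of class $C^q$ for all $q<J-\alpha-1$.

Indeed, write $v$ as a Fourier integral, and let $\chi(\tau)$ be smooth, zero for $|\tau|\le1$ and one for $|\tau|\ge2$. The low frequencies and $R_J$ give a kernel of the stated regularity. The main terms give $\phi_j\tilde w_j(\delta)$, where $\tilde w_j$ has Fourier transform $\chi(\tau)|\tau|^\alpha(i\tau)^{-j}\hat v$. The $j$-th derivative of $\tilde w_j-w_j$ is the convolution of $v$ with a smooth function. The derivatives of $\tilde w_j$ at $-r$ are integrals of $v$ against functions that are smooth on $(-r,\infty)$. So $\tilde w_j-w_j$ is given by a smooth kernel on the support of $v$, which proves \eqref{reduce}.

\emph{Step 2: the profiles.} Let $m$ be the least element of $\N_0$ with $m>b-\alpha$. Then $m-1\le-a$. By Lemma \ref{lem:profile}(b),
\[
W=k^{(m)}*U\in\UU(n-m,b-\alpha-m).
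\]
Also $W\in H^{-m-\alpha/2}_{\rm loc}$, and $W$ is smooth on $(-\infty,0)$. Let $U_j$ be the $(m+j)$-fold primitive of $W$ based at $-1$. Integration raises the exponents by $m+j$ and adds polynomials of degree at most $m+j-1$. Since $b-\alpha\le-a$ and $m-1\le-a\le n$, the $U_j$ have all the stated properties.

\emph{Step 3: the remaining terms.} Take $\eta\in C_c^\infty(\R)$ equal to one on $[-2r,2r]$, and apply \eqref{reduce} to $v(s)=\eps^{n+\alpha}\eta(s)U(s/\eps)$. Call a family \emph{regular} if, up to an error $O(\eps^N)$, it is a finite sum of $C^M$ functions multiplied by monomials of exponent at least $n+a$. For every exponent $\beta$ of $U$ and every $i\in\N_0$, the numbers $n+\alpha-\beta$ and $n+\alpha+i+1$ lie in $\Lambda$ and are at least $n+a$. By Lemma \ref{lem:profile}(a), the last term of \eqref{reduce} is therefore regular if $J$ is large.

It remains to show that
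\[
e_j(s)=w_j(s)-\eps^{n+j}U_j(s/\eps)
\]
is regular on $[-r,r]$. On this interval, homogeneity of $k$ gives
\[
e_j^{(m+j)}(s)=-\eps^{n+\alpha}\int k^{(m)}(s-s')\,(1-\eta(s'))\,U(s'/\eps)\,ds'.
\]
Only $s'\ge2r$ contributes, so this is regular by the expansion of $U$ at $+\infty$.

Now consider the initial values $e_j^{(i)}(-r)$ for $i<m+j$. Each $w_j^{(i)}(-r)$ is either zero or an integral of $v$ against a smooth function, so it is regular by Lemma \ref{lem:profile}(a). Each $\eps^{n+j-i}U_j^{(i)}(-r/\eps)$ is regular because $U_j\in\UU(n+j,j-a)$. Integrating $m+j$ times from $-r$ shows that $e_j$ is regular.
\end{proof}

\begin{proposition}\label{prop:res}
For every $N$, $\RR_\eps(1)\in\MM+O(\eps^N)$.
\end{proposition}

\begin{proof}
A \emph{layer of order} $\sigma$ is a family of functions on $D$ of the form
\[
f=\eps^n\phi\,F(\delta/\eps),
\]
where $\phi\in C_c^\infty(\NN)$, $F\in\UU(n,b)\cap L^2_{\rm loc}$, $n\in\N_0$, $0\le b\le n$ and $\sigma=n-b$. We may always take $F=0$ on $(-\infty,0)$. Consider the statement
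\[
\mathrm S(\ell):\qquad
\begin{aligned}
&\RR_\eps(f)\in\MM+O(\eps^{\sigma+\ell})&&\text{for every layer $f$ of every order $\sigma$,}\\
&\RR_\eps(\psi)\in\MM+O(\eps^\ell)&&\text{for every $\psi\in C^\infty(\overline D)$.}
\end{aligned}
\]
The $L^2$ bound on $\RR_\eps$ gives $\mathrm S(-1)$. Put $\theta=\min(\alpha,1)$. It suffices to show that $\mathrm S(\ell)$ implies $\mathrm S(\ell+\theta/2)$, so assume $\mathrm S(\ell)$.

We first show that the second line of $\mathrm S(\ell)$ holds for all $\psi\in C^M(\overline D)$, for some $M$. Enumerate the monomials as $q_1,q_2,\dots$. Let $E_i$ be the set of $\psi\in L^2(D)$ for which there are $c_1,\dots,c_i\in[-i,i]$ with
\[
\Big|\RR_\eps(\psi)-\sum_{l\le i}c_lq_l(\eps)\Big|\le i\,\eps^\ell\qquad\text{for all }0<\eps\le1.
\]
These sets are convex, symmetric and closed in $L^2(D)$, and they cover the Fr\'echet space $C^\infty(\overline D)$. By Baire's theorem, one of them contains $\{\psi\in C^\infty(\overline D):\|\psi\|_{C^M}<c\}$ for some $M$ and $c$. By density it contains the corresponding ball of $C^M(\overline D)$, as required.

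Let $f$ be a layer of order $\sigma$. We define $U$ in two cases.
\begin{itemize}
\item If $b<\alpha$, let $U$ be given by Lemma \ref{lem:half}.
\item If $b\ge\alpha$, let $U$ be a smooth function supported in $(0,\infty)$ that equals $F$ near $+\infty$.
\end{itemize}
Put $u=\eps^n\phi\,U(\delta/\eps)$. This function lies in $H^{\alpha/2}(\R^d)$ and is supported in $\overline D$. By Lemma \ref{lem:action}, with the above $M$ and a large $N$, we have on $D$
\begin{equation}\label{error}
\begin{split}
u+\eps^\alpha Lu-f={}&\eps^n\phi\,(U+U_0-F)(\delta/\eps)+\sum_{1\le j<J}\eps^{n+j}\phi_jU_j(\delta/\eps)\\
&+\sum_ip_i(\eps)\psi_i+O(\eps^N).
\end{split}
\end{equation}
Note that $n+a=\min(\sigma+\alpha,n+1)\ge\sigma+\theta$.

The first term on the right vanishes if $b<\alpha$. If $b\ge\alpha$, then $U-F$ has compact support and $U_0$ is smooth, so this term is a layer of order $n+a$. For $j\ge1$ we have $U_j\in L^2_{\rm loc}$, and the $j$-th term is a layer of order
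\[
n+j-\max(j-a,0)=\min(n+a,n+j)\ge\sigma+\theta.
\]
Finally, $p_i(\eps)=O(\eps^{\sigma+\theta/2})$. By $\mathrm S(\ell)$ and its extension to $C^M(\overline D)$, the functional $\RR_\eps$ maps the right side of \eqref{error} into $\MM+O(\eps^{\sigma+\ell+\theta/2})$.

By \eqref{weak}, $\RR_\eps$ maps the left side of \eqref{error} to $\int_Du\,dx-\RR_\eps(f)$. By the coarea formula,
\[
\int_Du\,dx=\eps^n\int U(s/\eps)\Big(\int_{\{\delta=s\}}\phi\,dS\Big)ds,
\]
which lies in $\MM+O(\eps^N)$ by Lemma \ref{lem:profile}(a). This proves the first line of $\mathrm S(\ell+\theta/2)$.

Every $\psi\in C^\infty(\overline D)$ is the sum of a layer of order $0$, with $F=1_{(0,\infty)}$, and a function $\psi_0\in C_c^\infty(D)$. By \eqref{weak},
\[
\RR_\eps(\psi_0)=\int_D\psi_0\,dx-\eps^\alpha\RR_\eps(L\psi_0).
\]
Since $L\psi_0$ is smooth, this lies in $\MM+O(\eps^{\ell+\alpha})$. The second line follows.
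\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Put
\[
q(\lambda)=\lambda\int_0^\infty e^{-\lambda t}\Q(t)\,dt=\big\langle1,\lambda(\lambda+L_D)^{-1}1\big\rangle .
\]
By the spectral theorem, $q$ is bounded and analytic in the sector $|\arg\lambda|\le\vartheta$, where $\vartheta=5\pi/6$. For real $\lambda\ge1$ it equals $\RR_\eps(1)$ with $\eps=\lambda^{-1/\alpha}$.

Fix $N$. By Proposition \ref{prop:res}, there is a finite combination $P$ of terms $\lambda^{-\gamma}\ln^l\lambda$, with $\gamma\in\alpha^{-1}\Lambda=E_\alpha$, such that $q-P=O(\lambda^{-5N})$ on $[1,\infty)$. Only $l=0$ occurs if $\alpha$ is irrational. Since $q$ is bounded, $P$ has no term with $\gamma=0$ and $l>0$. So $P$ is bounded in the part of the sector where $|\lambda|\ge1$.

For $w=x+iy$ in the half-strip $x\ge0$, $0\le y\le\vartheta$, consider the analytic function
\[
(q-P)(e^w)\,\exp\Big(5Nw+\frac{5iNw^2}{2\vartheta}\Big).
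\]
The second factor has modulus $e^{5Nx(1-y/\vartheta)}$. The product is therefore bounded on the boundary of the half-strip, and it grows at most exponentially inside. By the Phragm\'en--Lindel\"of theorem it is bounded. The same argument works in the lower half-strip. Hence $q-P=O(|\lambda|^{-N})$ for $|\arg\lambda|\le2\pi/3$.

Lemma \ref{lem:laplace} now gives the expansion of $\Q(t)$ with remainder $O(t^N)$, without logarithms if $\alpha$ is irrational. Since $N$ is arbitrary and asymptotic coefficients are unique, these expansions are partial sums of a single series. This completes the proof.
\end{proof}

\end{document}
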